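\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Dfi}[Th]{Definition}
\newtheorem{Rm}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\vae}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathbf W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Monge--Amp\`ere equation with Sobolev densities]{Optimal Hessian integrability for the Monge--Amp\`ere equation with Sobolev densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

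\begin{abstract}
Caffarelli proved interior $W^{2,p}$ estimates for the equation $\det D^2u=f$, for every finite $p$, when $f$ is positive and continuous.
If $f$ only lies between two positive constants, the Hessian is in $L^{1+\vae}$, and $\vae$ necessarily degenerates as their ratio grows.
We determine how much is gained when such a density belongs to a Sobolev space $W^{s,q}$ that contains discontinuous functions.
For $0<s\le1$ and $d=sq\in(1,n)$, we prove that $D^2u\in L^p_{\rm loc}$ with $p=\max\{d,\frac{nd}{2(n-d)}\}$, and that $Du$ is H\"older continuous with exponent $2d/n-1$ if $d>n/2$.
These exponents do not depend on the bounds for $f$, and in every dimension they are the largest ones with this property.
For $d=n$, we bound all $L^p$ norms of the Hessian by the optimal power of the critical norm of $f$.
The main tool is a pointwise potential estimate for each pure second derivative.
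\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $n\ge2$, and let $\Om\subset\R^n$ be an open convex set with $B_1\subset\Om\subset B_n$. We study the convex Alexandrov solution $u\in C(\ov\Om)$ of
\begin{equation}\label{MA}
\begin{dcases}
\det D^2u=f&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{dcases}
\qquad\qquad 0<\lambda\le f\le\Lambda .
\end{equation}
We want to know for which exponents $p$ one has
\begin{equation}\label{W2p}
D^2u\in L^p_{\rm loc}(\Om).
\end{equation}
For smooth $f$, the Hessian is locally bounded by Pogorelov's estimate~\cite{Pog71}.
Caffarelli proved that solutions of~\eqref{MA} are strictly convex and of class $C^{1,\alpha}_{\rm loc}$~\cite{Caf90a,Caf91}, and that~\eqref{W2p} holds for all $p<\infty$ if $f$ is continuous~\cite{Caf90b}.
Huang~\cite{Huang09} replaced continuity by vanishing mean oscillation on the sections of $u$.
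For H\"older densities, Figalli, Jhaveri, and Mooney~\cite{FJM16} showed that the estimates depend polynomially on the norm of $f$.

With no assumption beyond~\eqref{MA}, De Philippis and Figalli~\cite{DF13} established $W^{2,1}$ regularity.
This was improved to $W^{2,1+\vae}$ by De Philippis, Figalli, and Savin~\cite{DFS13} and by Schmidt~\cite{Schmidt13}.
Sharp exponents for bounded densities are the subject of the recent preprints~\cite{LYYZ26,Sharp26}.
By Wang's examples~\cite{Wang95}, any exponent that is valid for all densities in~\eqref{MA} must tend to $1$ as $\Lambda/\lambda\to\infty$. The H\"older exponent of $Du$ degenerates as well.

Densities with weak derivatives have been studied in optimal transport.
Let $D\Phi$ be the optimal map from $\mu=e^{-V}dx$ to a uniformly log-concave measure on $\R^n$.
Kolesnikov~\cite{Kol13} proved the global, dimension-free inequality
\begin{equation}\label{Kol}
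\|\partial_{ee}\Phi\|_{L^q(\mu)}\le C\,\|\partial_eV\|_{L^q(\mu)},\qquad 2\le q<\infty,
\end{equation}
for every unit vector $e$.
For log-concave targets and suitable Besov densities, Kolesnikov and Tikhonov~\cite{KT14} obtained fractional differentiability of $D^2\Phi$, and hence its local integrability to some power $p>1$.
These results use the convexity of the target potential, rather than the local theory of~\eqref{MA}.

Suppose now that the density in~\eqref{MA} belongs to $W^{1,q}(\Om)$ with $q\le n$, so that it may be discontinuous.
What is the largest $p$ for which~\eqref{W2p} holds, whatever the ratio $\Lambda/\lambda$?
To our knowledge, this exponent was not known for any $1<q<n$.
A scaling computation suggests that it can be much larger than the exponent $q$ in~\eqref{Kol}.
Consider, as in~\cite{Wang95}, a planar solution with
\[
u(h^ax_1,h^{1-a}x_2)=h\,u(x_1,x_2),\qquad \tfrac12<a<1 .
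\]
The set $\{h/2<u<h\}$ has area of order $h$. On it, $|Df|$ is of order $h^{-a}$ and $|D^2u|$ is of order $h^{1-2a}$.
The thresholds are thus $q=1/a$ and $p=1/(2a-1)=q/(2-q)$.
Such an example has a single singular point. A general Sobolev density can be discontinuous on a dense set, and the shapes of the sections are not known in advance.

We prove that the answer, in every dimension, is
\[
p=\max\Big\{q,\ \frac{nq}{2(n-q)}\Big\},\qquad 1<q<n,
\]
with the endpoint included.
Thus, for $q\ge n/2$, the function $|D^2u|^{1/2}$ has the integrability that the Sobolev embedding gives to a function in $W^{1,q}$.
For $q=n$ we obtain $\|D^2u\|_{L^p_{\rm loc}}\le C_p(1+\|Df\|_{L^n})^2$ for every finite $p$, with a constant that involves no modulus of mean oscillation.
The same results hold in $W^{s,q}$, $0<s<1$, with $sq$ in place of $q$ and with the power $2/s$ in place of $2$.

Our proof replaces $u$, on each of a sequence of shrinking sections, by the solution of a simpler equation, as in Jian and Wang~\cite{JW07}.
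The errors are accumulated multiplicatively, which gives a bound by the exponential of a sum of mean oscillations.
For linear systems, an estimate of this type is due to Nguyen~\cite{Nguyen23}, following Li~\cite{Li17}. The device of bounding the sum pointwise by a Wolff potential, instead of assuming a Dini condition, is due to Lan~\cite{Lan26}.

Two further points are needed to reach the optimal exponent.
First, we freeze the density in one direction $e$ only, as in the partial Schauder theory~\cite{DK11,TW10}.
The frozen equation still has a rough right-hand side, so no $C^{2,\alpha}$ estimate is available for it. Lemma~\ref{lm:diff} is a one-sided substitute.
Second, when $\partial_{ee}u$ is large, the sections are thin in the direction $e$, and the oscillation of $f$ along their chords is correspondingly small.
A stopping argument uses this feedback to turn the exponential into a power.

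\section{Main results}\label{sec:main}
We write $B_r=B_r(0)$ and $x=(x_1,x')\in\R\times\R^{n-1}$. For an open set $U$ and $\rho>0$, we set $U_\rho=\{x\in U:\dist(x,\partial U)>\rho\}$.
A constant is called \emph{universal} if it depends only on $n,\lambda,\Lambda$.
For $0<s<1$, the symbol $W^{s,q}$ denotes the Sobolev--Slobodeckij space. For $1\le d<n$, let
\begin{equation}\label{pstar}
p_*(d)\coloneqq\max\Big\{d,\ \frac{nd}{2(n-d)}\Big\}.
\end{equation}
The two entries agree at $d=n/2$.

\begin{Th}\label{th:main}
Let $u$ solve~\eqref{MA}. Let $0<s\le1$ and $1<d\coloneqq sq\le n$. Assume that $f\in W^{s,q}(\Om)$, and put $\eta=1+\|f\|_{W^{s,q}(\Om)}$.
Then for every $\rho\in(0,1)$ the following estimates hold, with positive constants $C,c$ depending only on $n,\lambda,\Lambda,s,q,\rho$.
\begin{enumerate}
\item[(i)] If $d\le n/2$, then for a universal $\alpha\in(0,1)$,
\begin{equation}\label{est1}
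\|D^2u\|_{L^{d/(1-\alpha)}(\Om_\rho)}\le C\eta^{(1-\alpha)/s}.
\end{equation}
\item[(ii)] If $n/2<d<n$, then
\begin{equation}\label{est2}
\|D^2u\|_{L^{p_*(d)}(\Om_\rho)}\le C\eta^{2/s},\qquad [Du]_{C^{0,2d/n-1}(\Om_\rho)}\le C\eta^{2q/n}.
\end{equation}
\item[(iii)] If $d=n$, then with $\sigma=s/(2n(n+3))$,
\begin{equation}\label{est3}
\int_{\Om_\rho}\exp\Big(c\,\big(\eta^{-2/s}|D^2u|\big)^{\sigma}\Big)\le C .
\end{equation}
Consequently, $\|D^2u\|_{L^p(\Om_\rho)}\le Cp^{1/\sigma}\eta^{2/s}$ for all $1\le p<\infty$.
\end{enumerate}
In particular, $u\in W^{2,p_*(d)}_{\rm loc}(\Om)$ whenever $1<d<n$.
\end{Th}

\begin{Rm}
In Section~\ref{sec:sharp} we show that no exponent $p>p_*(d)$ is valid for all $\lambda,\Lambda$.
For $n/2<d<n$, a single pair $\lambda,\Lambda$, depending only on $n$ and $d$, rules out every larger integrability or H\"older exponent in~\eqref{est2}.
The power $2/s$ of $\eta$ is also optimal.
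We do not claim that $\sigma$ is optimal, and for $d\le n/2$ we do not identify the best exponent for a prescribed ratio $\Lambda/\lambda$.
\end{Rm}

The theorem applies to optimal transport with an arbitrary positive H\"older density on the target.

\begin{Co}\label{co:OT}
Let $X,Y\subset\R^n$ be bounded open sets with $Y$ convex. Let $f_0$ and $f_1$ be probability densities on $X$ and $Y$ that are bounded between positive constants.
Assume that $f_1$ is H\"older continuous on $\ov Y$, and that $f_0\in W^{s,q}_{\rm loc}(X)$ with $0<s\le1$ and $1<d=sq<n$.
Then the optimal map from $f_0$ to $f_1$ for the quadratic cost belongs to $W^{1,p_*(d)}_{\rm loc}(X)$. If $d>n/2$, it also belongs to $C^{0,2d/n-1}_{\rm loc}(X)$.
\end{Co}

Behind Theorem~\ref{th:main} is a pointwise estimate, which requires regularity of $f$ in a single direction.

\begin{Dfi}\label{df:grad}
Let $0<s\le1$ and let $e$ be a unit vector. A nonnegative $G\in L^1(\Om)$ is an \emph{$(s,e)$-gradient} of $f$ if, for almost every line parallel to $e$ and every segment $I\subset\Om$ of that line,
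\begin{equation}\label{sgrad}
\fint_I\Big|f-\fint_If\Big|\le|I|^s\fint_IG .
\end{equation}
\end{Dfi}

For instance, $|\partial_ef|$ is a $(1,e)$-gradient if it is an integrable function.
Let $\ell_x$ be the tangent affine function of $u$ at $x$, and let $S(x,h)=\{y\in\Om:u(y)<\ell_x(y)+h\}$ be the section of height $h$.
Given $\rho\in(0,1)$, let $h_0=h_0(n,\lambda,\Lambda,\rho)>0$ be the height fixed in Section~\ref{sec:sections}. Put
\[
h_k=2^{-k}h_0,\qquad \gamma=\frac1{n(n+3)} .
\]
For $x\in\Om_\rho$, we define a maximal function and a potential of Wolff type by
\begin{equation}\label{MW}
\M G(x)\coloneqq\sup_{k\ge0}\fint_{S(x,h_k)}G,\qquad
\W_sG(x)\coloneqq\bigg(\sum_{k\ge0}\Big(h_k^{s/2}\fint_{S(x,h_k)}G\Big)^{\gamma}\bigg)^{1/\gamma}.
\end{equation}
Second difference quotients are denoted by
\[
\Delta_{t,e}u(x)\coloneqq t^{-2}\big(u(x+te)+u(x-te)-2u(x)\big).
\]

\begin{Th}\label{th:point}
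Let $u$ solve~\eqref{MA}, let $\rho\in(0,1)$, and let $G$ be an $(s,e)$-gradient of $f$.
There exist a universal $\alpha\in(0,1)$ and positive constants $t_0,C$ depending only on $n,\lambda,\Lambda,s,\rho$ such that, for every $x\in\Om_\rho$,
\begin{equation}\label{point}
\sup_{0<t\le t_0}\Delta_{t,e}u(x)\le C\min\Big\{\big(1+\M G(x)\big)^{\frac{1-\alpha}s},\ \big(1+\W_sG(x)\big)^{\frac2s}\Big\}.
\end{equation}
\end{Th}

Section~\ref{sec:int} contains the growth estimate for sections on which everything else rests.
The results above are deduced from it in Section~\ref{sec:pot}, and the examples are constructed in Section~\ref{sec:sharp}.

\section{Interior estimates}\label{sec:int}
In this section we control the width of a section in a given direction by the oscillation of $f$ in that direction. We start with the known results that will be used.

\subsection{On sections}\label{sec:sections}
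Let $\mu_w$ denote the Monge--Amp\`ere measure of a convex function $w$.
On a bounded convex domain $U$, every finite Borel measure equals $\mu_w$ for a unique convex $w\in C(\ov U)$ vanishing on $\partial U$, and Alexandrov's estimate holds:
\begin{equation}\label{Alex}
|w(y)|^n\le C(n)(\diam U)^{n-1}\dist(y,\partial U)\,\mu_w(U).
\end{equation}
We also use the comparison principle and the inequality $\mu_{v+w}\ge\mu_v+\mu_w$. For all of this, see~\cite[Ch.~2]{Fig17}.

For $K\ge1$, we call $(U,v)$ a \emph{$K$-normalized solution} if $U$ is open and convex, $v\in C(\ov U)$ is convex, and
\[
B_{1/K}\subset U\subset B_K,\qquad K^{-1}\le\det D^2v\le K\ \text{ in }U,\qquad v=0\ \text{ on }\partial U .
\]
By~\eqref{Alex} and convexity, $|v|\le C(n,K)$ in $U$ and $|Dv|\le C(n,K)/\delta$ in $U_\delta$.
The following facts belong to Caffarelli's theory~\cite{Caf90a,Caf90b,Caf91}. Proofs can be found in~\cite[Ch.~3--4]{Fig17}; see also~\cite{Gut16}.

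\begin{Prop}\label{pr:known}
Let $(U,v)$ be a $K$-normalized solution. There are $\alpha\in(0,1)$ and $C,\theta\ge1$, depending only on $n$ and $K$, with the following properties.
\begin{enumerate}
\item[(a)] We have $v\in C^1(U)$. For each $\delta>0$ there are $c_\delta,C_\delta>0$, depending only on $n,K,\delta$, such that for $y\in U_{2\delta}$,
\begin{align}
v(z)-v(y)-Dv(y)\cdot(z-y)&\le C_\delta|z-y|^{1+\alpha}&&\text{if }|z-y|\le\delta,\label{C1a}\\
v(z)-v(y)-Dv(y)\cdot(z-y)&\ge c_\delta&&\text{if }|z-y|=\delta.\label{strict}
\end{align}
\item[(b)] Every section $S(y,h)\Subset U$ of $v$ satisfies $C^{-1}h^{n/2}\le|S(y,h)|\le Ch^{n/2}$.
\item[(c)] If $S(y,2h)\Subset U$ and $z\in S(y,h)$, then $S(y,h)\subset S(z,\theta h)$.
\item[(d)] If $\det D^2v$ is smooth in $U$, then so is $v$.
\end{enumerate}
\end{Prop}

The proposition applies to $(\Om,u)$ with $K=\max\{n,\Lambda,1/\lambda\}$. This fixes the exponent $\alpha$ in Section~\ref{sec:main}.
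By~\eqref{strict}, we have $S(y,c_{\rho/4})\subset B_{\rho/4}(y)\Subset\Om$ for all $y\in\Om_{\rho/2}$. We set $h_0=c_{\rho/4}/(2\theta^2)$.
We will need the following local form of the maximal theorem of Caffarelli and Guti\'errez~\cite{CG96}.

\begin{Lm}\label{lm:max}
For $1<q<\infty$ and $0\le G\in L^q(\Om)$, we have $\|\M G\|_{L^q(\Om_\rho)}\le C\|G\|_{L^q(\Om)}$, where $C=C(n,\lambda,\Lambda,q)$.
\end{Lm}
\begin{proof}
Let $x,y\in\Om_\rho$ and $j\le k$, and suppose that $z\in S(x,h_k)\cap S(y,h_j)$.
By (c), both sections lie in $S(z,\theta h_j)$. Since this set contains $y$, it lies in $S(y,\theta^2h_j)$.
Thus, from any family of sections $S(x,h_k)$, we can select, in order of decreasing height, a disjoint subfamily that covers the whole family once its heights are multiplied by $\theta^2$.
By (b), $\M$ is of weak type $(1,1)$. Interpolation with the $L^\infty$ bound finishes the proof.
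\end{proof}

\subsection{Densities independent of one variable}
In this subsection, $(U,v)$ is a $K$-normalized solution whose density $g=\det D^2v$ is smooth and satisfies $\partial_1g=0$.
We fix $\delta>0$. Constants depend only on $n,K,\delta$, and not on any derivative of $g$.
Subscripts of $v$ denote derivatives.
Let $(v^{ij})=(D^2v)^{-1}$ and $L=v^{ij}\partial_{ij}$. Differentiating $\log\det D^2v=\log g$ in $x_1$ gives
\begin{equation}\label{lin}
Lv_1=0,\qquad Lv_{11}=v^{ia}v^{jb}v_{1ij}v_{1ab}\ge\frac{v_{111}^2}{v_{11}^2}.
\end{equation}
To see the inequality, note that $D^2v$ can be made diagonal at a given point by a linear change of variables that has determinant one and fixes $e_1$. Such a change preserves $\partial_1$ and $L$.

The first bound below is Pogorelov's. It is known to require no regularity in $x'$; compare~\cite[Sec.~5]{Savin14}. We include the computation.

\begin{Lm}\label{lm:Pog}
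We have $\sup_{U_\delta}v_{11}\le C$ and $\int_{U_\delta}v_{111}^2\le C$.
\end{Lm}
\begin{proof}
Comparison with a paraboloid in a ball of radius $\delta$ gives $v\le-2\tau$ in $U_\delta$, where $\tau=K^{-1/n}\delta^2/4$.
Put $\bar v=v+\tau$. By~\eqref{Alex}, the set $\{\bar v<0\}$ stays at a controlled distance from $\partial U$, so $|Dv|\le C$ there.
On this set, the function
\[
H=\log(-\bar v)+\log v_{11}+\tfrac12v_1^2
\]
has an interior maximum, at which we may take $D^2v$ to be diagonal. At that point,~\eqref{lin} gives
\[
0\ge LH=\frac n{\bar v}-\sum_i\frac{v_i^2}{\bar v^2v_{ii}}+\sum_{i,j}\frac{v_{1ij}^2}{v_{11}v_{ii}v_{jj}}-\sum_i\frac{v_{11i}^2}{v_{11}^2v_{ii}}+v_{11}.
\]
For $i\ge2$, the condition $\partial_iH=0$ reads $v_i/\bar v=-v_{11i}/v_{11}$.
Hence the terms of the double sum with $i=1$ or $j=1$ cancel the last sum and the terms $i\ge2$ of the first sum. What remains is
\[
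(\bar v\,v_{11})^2\le n|\bar v|\,v_{11}+v_1^2 .
\]
This bounds $\max H$, and the first assertion follows.

Choose $\zeta\in C_c^\infty(U_{\delta/2})$ with $\zeta\ge0$, $\zeta=1$ on $U_\delta$, and $|D^2\zeta|\le C$.
The cofactor matrix $V^{ij}=g\,v^{ij}$ is divergence free. Using~\eqref{lin} and the first assertion for $\delta/2$, we obtain
\[
\int_{U_\delta}v_{111}^2\le C\int\zeta\,V^{ij}\partial_{ij}v_{11}=C\int v_{11}V^{ij}\partial_{ij}\zeta\le C\int_{U_{\delta/2}}\tr V\le C\int_{U_{\delta/2}}\det(I+D^2v).
\]
The last integral is the measure of the image of $U_{\delta/2}$ under the injective map $y\mapsto y+Dv(y)$. It is therefore bounded.
\end{proof}

Applying Lemma~\ref{lm:Pog} afresh on each section would lose a fixed factor each time.
The next estimate avoids this loss, because its leading coefficient is exactly $1$.
The proof is a contact set argument of the kind used for the linearized equation in~\cite{CG97,Savin10}.

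\begin{Lm}\label{lm:diff}
For $y\in U_{4\delta}$ and $0<t\le\delta$, we have
\begin{equation}\label{diff}
v_{11}(y)\le\max_{\ov{B_\delta(y)}}\Delta_{t,e_1}v+Ct^{\frac2{n+2}}.
\end{equation}
\end{Lm}
\begin{proof}
Write $B=B_\delta(y)$, let $b\ge0$ be the maximum in~\eqref{diff}, and set $w=v_{11}-b$.
The function $\Delta_{t,e_1}v$ is an average of the translates $v_{11}(\cdot+\tau e_1)$ with $|\tau|\le t$.
Hence $\|v_{11}-\Delta_{t,e_1}v\|_{L^2(B)}\le t\|v_{111}\|_{L^2(U_\delta)}$. By~\eqref{lin} and Lemma~\ref{lm:Pog},
\begin{equation}\label{wprop}
Lw\ge0,\qquad w\le C_0\ \text{ on }\ov B,\qquad\int_Bw_+^2\le Ct^2 .
\end{equation}
We may assume that $m\coloneqq w(y)>0$. Let $a=C_0/c_\delta$, with $c_\delta$ as in~\eqref{strict}, and put $\Psi=v-w/a$.

Given $\xi\in\R^n$ with $|\xi-Dv(y)|\le m/(2a\delta)$, let $z$ minimize $\Psi(z)-\xi\cdot z$ over $\ov B$.
Comparing with the value at $y$, we find
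\[
w(z)\ge m+a\big(v(z)-v(y)-\xi\cdot(z-y)\big)\ge\frac m2+a\big(v(z)-v(y)-Dv(y)\cdot(z-y)\big).
\]
Thus $w(z)\ge m/2$. Moreover $z\notin\partial B$, since otherwise~\eqref{strict} would give $w(z)>C_0$.
It follows that $D\Psi(z)=\xi$ and $D^2\Psi(z)\ge0$. In other words, the image under $D\Psi$ of
\[
E=\{z\in B:\ w(z)\ge m/2,\ D^2\Psi(z)\ge0\}
\]
contains a ball of radius $m/(2a\delta)$.
Since $L\Psi\le n$, the arithmetic--geometric mean inequality gives $\det D^2\Psi\le(L\Psi/n)^n\det D^2v\le K$ on $E$.
The area formula and~\eqref{wprop} now yield
\[
m^n\le C|E|\le Ct^2m^{-2},
\]
which is~\eqref{diff}.
\end{proof}

\subsection{Growth estimate for sections}
We return to the solution $u$ of~\eqref{MA}. In this subsection, all constants are universal.
Fix $x\in\Om_\rho$ and a unit vector $e$, and set
\[
S_k=S(x,h_k),\qquad r_k=\max\{r>0:\ x+re,\ x-re\in\ov{S_k}\},\qquad Q_k=\frac{h_k}{r_k^2}.
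\]
The number $Q_k$ measures the size of $\partial_{ee}u$ at the scale of $S_k$. The oscillation of $f$ along $e$ is measured by
\begin{equation}\label{omega}
\omega_k=\inf_g\fint_{S_k}|f-g|,
\end{equation}
where $g$ ranges over the measurable functions on $\R^n$ that are constant on lines parallel to $e$. Note that $\omega_k\le\Lambda$.

\begin{Lm}\label{lm:norm}
There are universal constants $K\ge1$ and $\delta\in(0,1/8]$, and invertible linear maps $T_k$ with $T_k(r_ke)=e_1$, such that $U^k=T_k(S_k-x)$ and $J_k=h_k^{-n}|\det T_k|^{-2}$ satisfy
\begin{equation}\label{norm}
B_{1/K}\subset U^k\subset B_K,\qquad K^{-1}\le\lambda J_k\le\Lambda J_k\le K,\qquad T_k(\ov{S_{k+1}}-x)\subset(U^k)_{4\delta}.
\end{equation}
Moreover, with $\kappa=1-4\delta$,
\begin{equation}\label{radii}
\tfrac12r_k\le r_{k+1}\le\kappa r_k,\qquad \tfrac12Q_k\le Q_{k+1}\le2Q_k .
\end{equation}
\end{Lm}
\begin{proof}
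By John's lemma, there is a linear map $T$ such that $T(S_k-x)$ lies between two concentric balls of radii $1$ and $n$. Consider
\[
z\mapsto h_k^{-1}(u-\ell_x)(x+T^{-1}z)-1 .
\]
This function vanishes on the boundary of $T(S_k-x)$. Its density lies between universal constants, by Proposition~\ref{pr:known}(b).
It is at most $-1/2$ on the set $T(\ov{S_{k+1}}-x)$, which contains $0$.
By~\eqref{Alex}, this set is at distance at least $c$ from the boundary.
In particular, $B_c\subset T(S_k-x)\subset B_{2n}$, and so $c\le r_k|Te|\le2n$.
Dividing $T$ by $r_k|Te|$ and composing with a rotation, we obtain $T_k$ and~\eqref{norm}.

Convexity gives $(u-\ell_x)(x\pm r_ke/2)\le h_k/2$, that is, $r_{k+1}\ge r_k/2$.
The points $\pm(r_{k+1}/r_k)e_1$ lie in $(U^k)_{4\delta}$, while one of $\pm e_1$ lies on $\partial U^k$. Hence $r_{k+1}/r_k\le1-4\delta$.
The bounds for $Q_{k+1}$ follow.
\end{proof}

\begin{Prop}\label{pr:growth}
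There is a universal constant $C_1$ such that, for all $0\le j\le m$,
\begin{equation}\label{growth}
Q_m\le C_1\,Q_j\exp\bigg(C_1\sum_{k=j}^m\omega_k^\gamma\bigg).
\end{equation}
\end{Prop}
\begin{proof}
Let $\vae_k=\omega_k+2^{-k}$.
Take an almost optimal function in~\eqref{omega}, truncate it at the levels $\lambda$ and $\Lambda$, and mollify it. This gives $g_k\in C^\infty(\R^n)$ with
\[
\partial_eg_k=0,\qquad\lambda\le g_k\le\Lambda,\qquad\fint_{S_k}|f-g_k|\le\vae_k .
\]
Let $v^k$ be the convex solution of $\det D^2v^k=g_k$ in $S_k$ with $v^k=\ell_x+h_k=u$ on $\partial S_k$. On $U^k$, define
\[
\tilde u^k(z)=\frac{(u-\ell_x)(x+T_k^{-1}z)}{h_k}-1,\qquad\tilde v^k(z)=\frac{(v^k-\ell_x)(x+T_k^{-1}z)}{h_k}-1 .
\]
By~\eqref{norm}, both are $K$-normalized solutions. The density of $\tilde v^k$ is smooth and independent of $z_1$. At corresponding points, $\partial_{ee}v^k=Q_k\,\partial_{11}\tilde v^k$.

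Let $\phi$ be the convex function that vanishes on $\partial U^k$ and whose density is the absolute value of the difference of the densities of $\tilde u^k$ and $\tilde v^k$.
The comparison principle gives $\tilde u^k+\phi\le\tilde v^k$ and $\tilde v^k+\phi\le\tilde u^k$.
By~\eqref{Alex}, $|\phi|\le C\vae_k^{1/n}$. Therefore
\begin{equation}\label{close}
|u-v^k|\le Ch_k\,\vae_k^{1/n}\qquad\text{in }S_k .
\end{equation}

We will iterate the quantity
\[
b_k=\max_{\ov{S_{k+1}}}\partial_{ee}v^k .
\]
Lemma~\ref{lm:Pog} and~\eqref{norm} give $b_k\le CQ_k$.
By~\eqref{radii}, the segment $[-\delta e_1,\delta e_1]$ lies in $T_k(\ov{S_{k+1}}-x)$, and by~\eqref{strict} we have $\Delta_{\delta,e_1}\tilde v^k(0)\ge2c_\delta/\delta^2$. Hence
\begin{equation}\label{bQ}
C^{-1}Q_k\le b_k\le CQ_k .
\end{equation}

Let $y\in\ov{S_{k+2}}$, $0<t\le\delta$, and $\tau=t\,r_{k+1}$.
We apply Lemma~\ref{lm:diff} to $\tilde v^{k+1}$ at the point $T_{k+1}(y-x)$ and return to the original variables.
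This gives a point $z$ with $[z-\tau e,z+\tau e]\subset S_{k+1}$ and
\[
\partial_{ee}v^{k+1}(y)\le\Delta_{\tau,e}v^{k+1}(z)+CQ_{k+1}t^{\frac2{n+2}} .
\]
Write $\vae=\vae_k+\vae_{k+1}\le2\Lambda+2$.
By~\eqref{close}, we have $|v^{k+1}-v^k|\le Ch_{k+1}\vae^{1/n}$ in $S_{k+1}$. Also $\Delta_{\tau,e}v^k(z)\le b_k$. Taking the maximum over $y$, we get
\[
b_{k+1}\le b_k+CQ_{k+1}\Big(\vae^{\frac1n}t^{-2}+t^{\frac2{n+2}}\Big).
\]
Choose $t=\delta\big(\vae/(2\Lambda+2)\big)^{(n+2)\gamma/2}$. Since $1/n=(n+3)\gamma$, both terms in the parentheses are at most $C\vae^\gamma$.
By~\eqref{radii} and~\eqref{bQ}, we conclude that
\[
b_{k+1}\le\big(1+C\vae_k^\gamma+C\vae_{k+1}^\gamma\big)\,b_k .
\]
Now multiply these inequalities for $j\le k<m$. Since $\vae_k^\gamma\le\omega_k^\gamma+2^{-k\gamma}$, the estimate~\eqref{growth} follows from~\eqref{bQ}.
\end{proof}

\section{Potential estimates}\label{sec:pot}
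We keep the notation $S_k,r_k,Q_k,\omega_k$. From now on, constants may also depend on $s$ and $\rho$, and in Section~\ref{sec:proofs} on $q$.

\subsection{The pointwise estimate}
\begin{proof}[Proof of Theorem~\ref{th:point}]
One of the points $x\pm r_ke$ lies on $\partial S_k$, and $r_k\le\rho/4$. So~\eqref{C1a} gives $h_k\le Cr_k^{1+\alpha}$. It follows that
\begin{equation}\label{crude}
r_0\ge t_0,\qquad Q_k\le Cr_k^{\alpha-1},\qquad Q_0\le C,
\end{equation}
where $t_0=t_0(n,\lambda,\Lambda,\rho)>0$.
If $r_{k+1}\le t\le r_k$, then $\Delta_{t,e}u(x)\le2h_k/r_{k+1}^2=4Q_{k+1}$. It therefore suffices to bound $\sup_mQ_m$.

By~\eqref{norm}, the chords of $S_k$ parallel to $e$ have length at most $2Kr_k$.
In~\eqref{omega}, let $g$ be equal, on the line through each chord, to the mean of $f$ over that chord. Then~\eqref{sgrad} and Fubini's theorem give
\begin{equation}\label{omG}
\omega_k\le Cr_k^s\fint_{S_k}G=C\,Q_k^{-s/2}\,h_k^{s/2}\fint_{S_k}G .
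\end{equation}

For the first bound, assume that $N\coloneqq1+\M G(x)$ is finite. Let $j$ be the first index with $r_j^sN\le1$.
For $k\le j$, we have $r_k\ge cN^{-1/s}$ by~\eqref{radii} and~\eqref{crude}, and thus $Q_k\le CN^{(1-\alpha)/s}$.
For $k\ge j$,~\eqref{radii} and~\eqref{omG} give $\omega_k\le C\kappa^{s(k-j)}$.
By Proposition~\ref{pr:growth}, $Q_m\le CQ_j\le CN^{(1-\alpha)/s}$ for all $m\ge j$.

For the second bound, assume instead that $N\coloneqq Q_0^{s/2}+\W_sG(x)$ is finite.
Given $m$, let $j$ be the largest index in $\{0,\dots,m\}$ with $Q_j^{s/2}\le N$.
If $j=m$, then $Q_m\le N^{2/s}$. Otherwise $Q_k^{s/2}>N$ for $j<k\le m$, and~\eqref{omG} implies
\[
\sum_{k=j+1}^m\omega_k^\gamma\le C\Big(\frac{\W_sG(x)}N\Big)^\gamma\le C .
\]
Proposition~\ref{pr:growth} and~\eqref{radii} now give $Q_m\le CQ_{j+1}\le CQ_j\le CN^{2/s}$. Since $Q_0\le C$, this proves~\eqref{point}.
\end{proof}

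\subsection{Proofs of the main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{th:main}]
We first check that, for each unit vector $e$, the density has an $(s,e)$-gradient $G_e$ with $\|G_e\|_{L^q(\Om)}\le C\eta$.
For $s=1$, take $G_e=|\partial_ef|$.
For $s<1$, extend $f$ to a function in $W^{s,q}(\R^n)$ of norm at most $C\eta$, and set
\[
G_e(y)=\bigg(\int_\R\frac{|f(y+te)-f(y)|^q}{|t|^{1+sq}}\,dt\bigg)^{1/q}.
\]
If $y$ belongs to a segment $I$ parallel to $e$, H\"older's inequality gives $\fint_I|f(y)-f|\le|I|^sG_e(y)$. This proves~\eqref{sgrad}.
The function $\Xi(z)=\|f(\cdot+z)-f\|_{L^q(\R^n)}$ satisfies $\Xi(te)\le\Xi(z)+\Xi(te-z)$, so that $\Xi(te)^q\le C\fint_{B_{|t|/4}(te/2)}\Xi^q$. Integrating in $t$, we obtain
\[
\|G_e\|_{L^q}^q\le C\int_{\R^n}\Xi(z)^q|z|^{-n-sq}\,dz\le C\eta^q .
\]

Let $G=\sum_{i=1}^nG_{e_i}$. It is an $(s,e_i)$-gradient for every $i$, and $\|\M G\|_{L^q(\Om_\rho)}\le C\eta$ by Lemma~\ref{lm:max}.
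Denote by $\Theta$ the right-hand side of~\eqref{point}. Then
\[
\|\Theta\|_{L^{d/(1-\alpha)}(\Om_\rho)}\le C\eta^{(1-\alpha)/s},
\]
and in particular $\Theta$ is integrable. Letting $t\to0$ in~\eqref{point} shows that $0\le\partial_{ii}u\le\Theta\,dx$ as measures on $\Om_\rho$.
Since $D^2u$ is a positive semidefinite matrix of measures, it is absolutely continuous and
\begin{equation}\label{HessTheta}
|D^2u|\le n\Theta\qquad\text{a.e. in }\Om_\rho .
\end{equation}
This proves (i).

Next we estimate the potential by Hedberg's method~\cite{Hedberg72}. By H\"older's inequality and Proposition~\ref{pr:known}(b),
\begin{equation}\label{twobounds}
h_k^{s/2}\fint_{S_k}G\le\min\Big\{h_k^{s/2}\,\M G(x),\ C\eta\,h_k^{-\frac{n-d}{2q}}\Big\}.
\end{equation}
Suppose that $n/2<d<n$ and $0<\M G(x)<\infty$. Use the first bound when $h_k\le(\eta/\M G(x))^{2q/n}$, and the second one otherwise.
Summing two geometric series gives
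\[
\W_sG(x)\le C\eta^{d/n}\big(\M G(x)\big)^{1-d/n},
\]
which is also true if $\M G(x)=0$.
Since $\frac2s(1-\frac dn)=q/p_*(d)$, we deduce from~\eqref{HessTheta} that
\[
|D^2u|\le C+C\eta^{2q/n}(\M G)^{q/p_*(d)}\qquad\text{a.e. in }\Om_\rho .
\]
As $2q/n+q/p_*(d)=2/s$, the first estimate in~\eqref{est2} follows.

If $d=n$, then~\eqref{twobounds} gives $(\W_sG)^\gamma\le C\eta^\gamma\log(2+\M G/\eta)$. Since $\sigma=s\gamma/2$ and $\eta\ge1$, we obtain
\[
\big(\eta^{-2/s}|D^2u|\big)^\sigma\le C\log(2+\M G/\eta)\qquad\text{a.e. in }\Om_\rho .
\]
Exponentiating and integrating proves (iii).

It remains to prove the H\"older estimate in (ii). Let $\nu=2d/n\in(1,2)$, fix $x\in\Om_\rho$ and $e=e_i$, and put
\[
P_k=h_kr_k^{-\nu}=Q_kr_k^{2-\nu}.
\]
By~\eqref{radii}, we have $P_{k+1}\le2P_k$. By~\eqref{omG} and H\"older's inequality,
\[
\omega_k\le C\eta\,r_k^sh_k^{-\frac n{2q}}=C\eta\,P_k^{-\frac n{2q}} .
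\]
Hence we can choose a constant $N_0\ge h_0t_0^{-\nu}$, independent of $x$ and $\eta$, such that
\[
P_k>N_0\eta^{2q/n}\quad\Longrightarrow\quad\exp(C_1\omega_k^\gamma)\le\kappa^{\nu-2}.
\]
Given $m$, let $j\le m$ be the largest index with $P_j\le N_0\eta^{2q/n}$. It exists because $P_0\le N_0$.
If $j<m$, then~\eqref{growth} and~\eqref{radii} give
\[
P_m\le C_1Q_{j+1}\,\kappa^{(\nu-2)(m-j)}\big(\kappa^{m-j-1}r_{j+1}\big)^{2-\nu}\le CP_{j+1}\le CP_j .
\]
Thus $P_m\le C\eta^{2q/n}$ for every $m$.
By~\eqref{radii}, this means that $(u-\ell_x)(x+te_i)\le C\eta^{2q/n}|t|^\nu$ for $|t|\le t_0$ and $1\le i\le n$. By convexity,
\[
0\le(u-\ell_x)(x+z)\le C\eta^{2q/n}|z|^\nu\qquad\text{for }|z|\le t_0/n .
\]
If $|y-x|=r\le t_0/(2n)$, convexity then gives
\[
|Du(y)-Du(x)|\le r^{-1}\sup_{B_{2r}(x)}(u-\ell_x)\le C\eta^{2q/n}r^{\nu-1}.
\]
For points of $\Om_\rho$ that are farther apart, we use $|Du|\le C$. This completes the proof.
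\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:OT}]
By Caffarelli's theorem for convex targets~\cite{Caf92}, the optimal map is $Du$, where $u$ is a strictly convex Alexandrov solution of $\det D^2u=f_0/f_1(Du)$ in $X$ with locally H\"older continuous gradient.
Hence $1/f_1(Du)\in C^{0,\beta}_{\rm loc}(X)$ for some $\beta\in(0,1)$.

Choose $0<s'<\min\{s,\beta\}$ and $q'=d/s'$.
On balls, $W^{s,q}\cap L^\infty\subset W^{s',q'}$. For $s<1$ this is immediate from the definition. For $s=1$ it is the Gagliardo--Nirenberg inequality, which holds because $q>1$; see~\cite{BM18}.
Multiplication by a $C^{0,\beta}$ function preserves $W^{s',q'}_{\rm loc}$, so $f_0/f_1(Du)\in W^{s',q'}_{\rm loc}(X)$.

By strict convexity, each point of $X$ is the center of a section compactly contained in $X$.
After subtracting an affine function and making an affine change of variables, we obtain a problem of the form~\eqref{MA} on this section.
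Theorem~\ref{th:main} applies with $(s',q')$, and $s'q'=d$.
\end{proof}

\section{Sharpness of the exponents}\label{sec:sharp}
In this section we show that Theorem~\ref{th:main} cannot be improved.
As in Wang's examples~\cite{Wang95}, the singularities come from an anisotropic self-similarity.
We repeat one smooth perturbation of a paraboloid on nested boxes. The singular set is a point for $d\ge n/2$ and a Cantor set for $d<n/2$.

\begin{Prop}\label{pr:sharp}
Let $0<s\le1$, $1\le d=sq<n$, and $p>p_*(d)$.
Then there exist $0<\lambda\le\Lambda$ and a solution of~\eqref{MA} in $\Om=B_1$ such that $f\in W^{s,q}(B_1)$ and $u\notin W^{2,p}(B_{1/2})$.

If $d\ge n/2$ and $2d/n-1<\beta\le1$, we may also require that $u\notin C^{1,\beta}(B_{1/2})$.
If $d>n/2$, the constants $\lambda,\Lambda$ can be chosen to depend only on $n$ and $d$.
\end{Prop}

\begin{proof}
\emph{Step 1: the perturbation.}
Let $c_0=1/(16n)$ and $M\ge4^{n-1}$. Choose an even $\psi\in C^\infty(\R)$ with
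\[
\psi(0)=0,\qquad\psi''>0,\qquad|\psi'|\le2c_0,\qquad\psi''=M\ \text{ on }[-c_0/M,c_0/M],
\]
and set $P(x)=\frac18+\psi(x_1)+\frac12M^{-1/(n-1)}|x'|^2$.
On $B_{1/4}$ we have $P-\frac12|x|^2\ge\frac3{32}$. For $|x|\ge\frac9{10}$ we have
\[
\tfrac12|x|^2-P\ge\tfrac38|x|^2-\tfrac1{16}|x|-\tfrac18\ge\tfrac3{32}.
\]
Let $\chi\in C^\infty(\R)$ be convex, with $\chi(t)=\max\{t,0\}$ for $|t|\ge1/16$. Define
\[
\varphi=\chi\big(P-\tfrac12|x|^2\big),\qquad w=\tfrac12|x|^2+\varphi,\qquad F=\det D^2w-1 .
\]
Then $\varphi,F\in C_c^\infty(B_1)$ and $D^2w\ge(1-\chi')I+\chi'D^2P>0$.
Hence $\lambda\le1+F\le\Lambda$ for some positive $\lambda,\Lambda$ depending only on $n$ and $M$.
On the slab $\Sigma=(-c_0/M,c_0/M)\times(-c_0,c_0)^{n-1}\subset B_{1/4}$, we have
\begin{equation}\label{slab}
D^2w=\diag\big(M,M^{-\frac1{n-1}},\dots,M^{-\frac1{n-1}}\big).
\end{equation}

\emph{Step 2: the iteration.}
For $0<r\le c_0/M$, put
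\[
R=rM^{\frac n{2(n-1)}}\in[r,c_0],\qquad A=\diag(r,R,\dots,R),\qquad h=Mr^2<1 .
\]
Then $\det A=h^{n/2}$, and $A\,D^2w\,A=hI$ on $\Sigma$ by~\eqref{slab}.
Let $\mathcal C=(-1,1)^n$ and let $N$ be an integer with $1\le N\le\lfloor c_0/R\rfloor^{n-1}$.
There are maps $\Phi_i(x)=z_i+Ax$, $1\le i\le N$, such that the boxes $\Phi_i(\mathcal C)$ are disjoint subsets of $\Sigma$.
They occupy the fraction
\[
\vartheta=N\det A=Nr^nM^{n/2}<1
\]
of $\mathcal C$. For a word $I=(i_1,\dots,i_j)$ of length $|I|=j\ge0$, write $\Phi_I=\Phi_{i_1}\circ\dots\circ\Phi_{i_j}$. For $0\le J\le\infty$, set
\[
u_J=\frac{|x|^2-1}2+\sum_{j<J}h^j\sum_{|I|=j}\varphi\circ\Phi_I^{-1},\qquad
f_J=1+\sum_{j<J}F_j,\qquad F_j=\sum_{|I|=j}F\circ\Phi_I^{-1}.
\]
For $|I|=J<\infty$, we claim that, up to affine functions,
\[
u_J\circ\Phi_I=\tfrac12h^J|x|^2\qquad\text{and}\qquad u_{J+1}\circ\Phi_I=h^Jw\qquad\text{on }\mathcal C .
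\]
Indeed, the first identity holds for $J=0$ and implies the second. The second implies the first for $J+1$, because $A\,D^2w\,A=hI$ on $\Sigma$.

Outside compact subsets of the boxes of generation $J$, we have $u_{J+1}=u_J$.
Since $(\det A)^2=h^n$, it follows by induction that, for finite $J$, the function $u_J$ is smooth and convex, with $\det D^2u_J=f_J\in[\lambda,\Lambda]$ and $u_J=0$ on $\partial B_1$.
As $J\to\infty$, we have $u_J\to u_\infty$ uniformly and $f_J\to f_\infty$ in $L^1$. So $u_\infty$ solves~\eqref{MA} in $B_1$ with density $f_\infty$.

The terms of $F_j$ have disjoint supports. Hence $\|F_j\|_{L^q}\le C\vartheta^{j/q}$ and $\|F_j\|_{W^{1,q}}\le C\vartheta^{j/q}r^{-j}$. By interpolation,
\begin{equation}\label{fnorm}
\|f_J\|_{W^{s,q}(B_1)}\le C+C\sum_{j<J}\big(\vartheta r^{-d}\big)^{j/q},
\end{equation}
with $C$ independent of $J$.
Let $E=\mathcal C\setminus\ov{B_1}$ and $1\le j\le J$, with $j$ finite.
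The sets $\Phi_I(E)$ with $|I|=j$ lie in $B_{1/4}$ and have total measure $|E|\vartheta^j$. Each contains a segment parallel to $e_1$ of length $cr^j$.
On these sets $u_J=u_j$, so $\partial_{11}u_J=h^jr^{-2j}=M^j$. Therefore
\begin{equation}\label{unorm}
\|D^2u_J\|_{L^p(B_{1/4})}\ge c\big(M\vartheta^{1/p}\big)^j,\qquad[Du_J]_{C^{0,\beta}(B_{1/4})}\ge c\big(Mr^{1-\beta}\big)^j .
\end{equation}

\emph{Step 3: the parameters.}
We take $u=u_\infty$. By~\eqref{fnorm} and~\eqref{unorm}, it is enough to arrange that
\begin{equation}\label{goal}
M^{-p}<\vartheta<r^d,
\end{equation}
and, for the H\"older statement, that $Mr^{1-\beta}>1$.

Suppose that $d\ge n/2$. Choose $d'\in(d,n)$ with $p_*(d')<p$ and $2d'/n-1<\beta$. Take $N=1$ and $r=M^{-n/(2(n-d'))}$.
Since $d'>n/2$, we have $r\le c_0/M$ for large $M$. If $d>n/2$, this holds for some $M=M(n,d)$ and all $d'\in(d,n)$.
Now $\vartheta=r^{d'}=M^{-p_*(d')}$, which gives~\eqref{goal}. Also $Mr^{1-\beta}=r^{2d'/n-1-\beta}>1$.

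Suppose that $d<n/2$. Choose $d'$ with $d<d'<\min\{p,n/2\}$, and take $r=c_0/M$.
The available values of $\vartheta$ are the consecutive multiples of $c_0^nM^{-n/2}$, and the largest of them is at least $2^{1-n}c_0^nM^{-1}$.
Since $1<d'<n/2$, for large $M$ we can choose $N$ with $M^{-d'}\le\vartheta\le2M^{-d'}$.
This implies~\eqref{goal} when $M$ is large.
\end{proof}

The smooth functions $u_J$ show that the dependence on the norm of $f$ is optimal as well.

\begin{Prop}\label{pr:power}
Let $0<s\le1$ and $n/2<d=sq\le n$. There are $\lambda,\Lambda$, depending only on $n$ and $d$, with the following property. For every $0\le b<2/s$, the ratio
\[
\|D^2u\|_{L^p(B_{1/2})}\big/\big(1+\|f\|_{W^{s,q}(B_1)}\big)^{b}
\]
is unbounded among smooth solutions of~\eqref{MA} in $B_1$. Here $p=p_*(d)$ if $d<n$, and $p$ is any sufficiently large finite exponent, depending on $n,s,b$, if $d=n$.
\end{Prop}
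\begin{proof}
In the construction above, take $N=1$ and $r=c_0/M$. Fix $M=M(n,d)$ so large that
\[
\tau\coloneqq\vartheta r^{-d}=c_0^{\,n-d}M^{d-n/2}>1 .
\]
By~\eqref{fnorm} and~\eqref{unorm}, the ratio for $u_J$ is at least $c\,(M\vartheta^{1/p}\tau^{-b/q})^J$.
If $d<n$, a direct computation gives $M\vartheta^{1/p_*(d)}=\tau^{2/d}$.
If $d=n$, then $M\vartheta^{1/p}\to M=\tau^{2/d}$ as $p\to\infty$.
Since $b/q<2/d$, in both cases the ratio tends to infinity with $J$.
\end{proof}

\end{document}
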